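\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hd}{\mathcal{H}_d}
\newcommand{\F}{\mathcal{F}}
\newcommand{\centroid}{\mathfrak{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Flt}{Flt}

\begin{document}

\title{A Short Proof of the Large Set Theorem\\ for the Mixed-Integer Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

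\begin{abstract}
By Gr\"unbaum's inequality, a halfspace that contains the centroid of a convex body contains at least $1/e$ of its volume. Cristi and Salas proved a counterpart, with an explicit error term, for mixed-integer sets $C\cap(\Z^n\times\R^d)$ in which the projection of the convex body $C$ onto $\R^n$ contains a large ball. Cheng and Basu later reduced the error. We give a proof of about one page that yields both results with smaller constants. It uses only Gr\"unbaum's inequality, Fubini's theorem and the identity $C=(1-\varepsilon)C+\varepsilon C$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Gr\"unbaum's inequality~\cite{Grunbaum} says that, for a convex body $D\subset\R^m$ with centroid $\centroid(D)$ and a halfspace $H$,
\begin{equation}\label{eq:grunbaum}
\centroid(D)\in H\quad\Longrightarrow\quad \vol_m(D\cap H)\ \geq\ \frac1e\,\vol_m(D).
\end{equation}
A cutting plane method that queries the centroid therefore discards a constant fraction of the volume at every step.

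To carry this over to mixed-integer optimization, Oertel~\cite{Oertel} considered sets $S=C\cap(\Z^n\times\R^d)$, where $C\subset\R^{n+d}$ is a convex body and $n,d\geq1$. The size of $S$ is its $d$-dimensional Hausdorff measure $\Hd(S)$, which is the sum of the volumes of its slices. When $\Hd(S)>0$, the best fraction that a query point in $S$ can guarantee is
\[
\F(S)=\sup_{\bx\in S}\ \inf_{H\ni\bx}\ \frac{\Hd(S\cap H)}{\Hd(S)},
\]
where $H$ ranges over halfspaces. Following~\cite{CS}, we call $\F(S)$ the \emph{Oertel radius} of $S$.

\paragraph{Oertel's conjecture:}
Oertel proved that $\F(S)\geq 2^{-n}/(d+1)$, and conjectured \cite[Conjecture~4.1.20]{Oertel} that
\begin{equation}\label{eq:oertel}
\F(S)\ \geq\ \frac1{2^n}\left(\frac d{d+1}\right)^d.
\end{equation}
Equality holds when $C$ is the product of $[0,1]^n$ and a simplex. Cheng and Kerger~\cite{CK} recently gave counterexamples for all $n\geq13$ and $d\geq5$, so \eqref{eq:oertel} requires some hypothesis on $C$.

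\paragraph{Earlier results for large sets:}
Basu and Oertel \cite[Theorem~3.6]{BO} proved the conjecture when the projection $\proj_{\R^n}(C)$ has lattice width above a threshold that grows at least exponentially in $n$. Cristi and Salas obtained the first polynomial threshold. Their main theorem is the subject of this paper.

\begin{theorem}[{Cristi and Salas \cite[Theorem~4.5]{CS}}]\label{thm:CS}
Suppose that the projection onto $\R^n$ of a convex body $C\subset\R^{n+d}$ contains a Euclidean ball of radius $k>0$, and that $S=C\cap(\Z^n\times\R^d)$ is nonempty.\footnote{Nonemptiness is implicit in~\cite{CS}. The proof below shows that it is automatic when $k>d^2n^{3/2}$, and so whenever the coefficient in \eqref{eq:CS} is positive.} Then some $\bx\in S$ satisfies
\begin{equation}\label{eq:CS}
\Hd(S\cap H)\ \geq\ \left(\frac1e-32\,\frac{dn^{3/4}}{k^{1/2}}\right)\Hd(S)
\end{equation}
for all halfspaces $H\ni\bx$. In particular, \eqref{eq:oertel} holds once $k\geq\alpha d^2n^{3/2}$, where $\alpha$ is a universal constant.
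\end{theorem}

The proof in~\cite{CS} compares each slice far from the boundary with the part of $C$ above a unit box, and estimates a boundary layer separately. The resulting comparison of volumes applies only to bodies with a large projection. To use it after a cut, the authors invoke a covering theorem of Kadets~\cite{Kadets}, by which one of the two sides still has a large projection, and they treat the other side by subtraction.

The closest later work is that of Cheng and Basu \cite[Theorem~2.4]{CB}. They obtain the fraction $\frac1e-\frac{3(n+d)}{2k}$ when the projection contains a translate of $[-k,k]^n$ with $k\geq\frac{3e}2(n+d)$, which implies Theorem~\ref{thm:CS}. Their comparison of volumes \cite[Lemma~3.1]{CB} is again for bodies with a large projection. It rests on a layer cake decomposition, the Brunn--Minkowski inequality, thickening and erosion of level sets, and Schwarz symmetrization.

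\paragraph{Contributions:}
We give a short proof of Theorem~\ref{thm:CS}, in a stronger form.
\begin{itemize}
\item If $0<\varepsilon<1$ and the integer translates of $\varepsilon\proj_{\R^n}(C)$ cover $\R^n$, then some point of $S$ guarantees the fraction $\frac1e-2(n+d)\varepsilon$ (Theorem~\ref{thm:main}).
\item Suitable choices of $\varepsilon$ give Theorem~\ref{thm:CS} with $\alpha=17$, the theorem of Cheng and Basu, and the results of~\cite{CS} for $n=1$ and for the lattice width (Remark~\ref{rem:cases} and Corollary~\ref{cor:width}).
\end{itemize}

Two choices make the proof short. First, we thicken sets by $\varepsilon C$ instead of by a unit box. Translations in the continuous variables do not change the mixed-integer volume, so $\varepsilon C$ can do the job of a box even if it contains none. As a result, we never compare two different slices and need no symmetrization. Second, we translate $\varepsilon C$ according to the halfspace, so that thickening never leads out of the halfspace. One inclusion then handles every cut, whatever the projections of its two sides look like.

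The other ingredients are borrowed. The plan of comparing $\Hd(S)$ with $\vol_{n+d}(C)$ and applying \eqref{eq:grunbaum} is due to Basu and Oertel~\cite{BO}. Dilating the body and rounding its centroid are steps in both~\cite{CS} and~\cite{CB}. Averaging over translates of a lattice goes back to Blichfeldt~\cite{Blichfeldt}. Lemma~\ref{lem:average} is a mixed-integer form of a standard estimate for the number of lattice points; see \cite[Lemma~3.2]{CB} for thickening by a cube, and \cite{Dadush,FL} for bounds in terms of the covering radius.

Section~\ref{sec:prelim} sets the notation. Section~\ref{sec:general} outlines the argument, proves two lemmas and the main result, and ends with the lattice width.

\section{Preliminaries}\label{sec:prelim}

A convex body is a compact convex set with nonempty interior. Halfspaces are taken to be closed. This loses nothing, since an open halfspace containing a point includes a closed one containing that point. Bold letters denote points of $\R^{n+d}$, and $|A|$ stands for $\vol_{n+d}(A)$. Sums of sets are Minkowski sums. For a convex set $C$ and $a,b>0$, the definition of convexity gives $aC+bC=(a+b)C$, wherever the origin lies.

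\subsection{Two facts about the mixed-integer volume}

Let $\Lambda$ be the additive group $\Z^n\times\R^d$. For a compact set $A\subset\R^{n+d}$ with slices $A_z=\{x\in\R^d:(z,x)\in A\}$, put
\[
\nu(A)=\Hd(A\cap\Lambda)=\sum_{z\in\Z^n}\vol_d(A_z).
\]
Thus $\Hd(S)=\nu(C)$ and $\Hd(S\cap H)=\nu(C\cap H)$. The first fact is that $\nu$ is invariant under translation by elements of $\Lambda$. The second is that its average over translates is the ordinary volume: by Fubini's theorem,
\begin{equation}\label{eq:fubini}
\int_{[0,1)^n}\nu\bigl(A+(w,0)\bigr)\,dw=\sum_{z\in\Z^n}\int_{[0,1)^n}\vol_d(A_{z-w})\,dw=|A|.
\end{equation}

\subsection{Covering sets}

We call a compact set $K\subset\R^{n+d}$ \emph{covering} if $K+\Lambda=\R^{n+d}$ or, equivalently, if $\proj_{\R^n}(K)+\Z^n=\R^n$. This holds, for instance, when $\proj_{\R^n}(K)$ contains a translate of $[0,1]^n$. Every translate of a covering set is covering.

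\section{The general case}\label{sec:general}

Fix a convex body $C\subset\R^{n+d}$ and a number $\varepsilon\in(0,1)$ such that $\varepsilon C$ is covering. Set
\[
K=\varepsilon C,\qquad D=(1-\varepsilon)C,\qquad \theta=(1-\varepsilon)^{n+d}.
\]
Since $D+K=C$, every translate of $D$ by a point of $K$ lies in $C$ and has volume $\theta|C|$. The proof has three steps.
\begin{enumerate}
\item \textbf{Average.} Adding a covering set lets us pass between the two kinds of volume (Lemma~\ref{lem:average}).
\item \textbf{Cut.} A translate of $D$, chosen according to $H$, shows that $\nu(C\cap H)$ is not much smaller than $|C\cap H|$ (Lemma~\ref{lem:cut}).
\item \textbf{Choose the point.} Another translate of $D$ has its centroid in $\Lambda$, and we apply Gr\"unbaum's inequality to it (Theorem~\ref{thm:main}).
\end{enumerate}

\subsection{Technical lemmas}

\begin{lemma}\label{lem:average}
If $A\subset\R^{n+d}$ is compact and $L$ is covering, then
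\[
|A|\leq\nu(A+L)\qquad\text{and}\qquad\nu(A)\leq|A+L|.
\]
\end{lemma}

\begin{proof}
Every $\bt\in\R^{n+d}$ is congruent modulo $\Lambda$ to some $\bp\in L$, so
\[
\nu(A+\bt)=\nu(A+\bp)\leq\nu(A+L).
\]
Applied to the set $A+\bt$ and the vector $-\bt$, this also gives $\nu(A)\leq\nu(A+L+\bt)$. Put $\bt=(w,0)$ in both inequalities, integrate over $w\in[0,1)^n$, and use \eqref{eq:fubini}.
\end{proof}

\begin{lemma}\label{lem:cut}
We have $0<\nu(C)\leq|C|/\theta$, and every halfspace $H$ satisfies
\[
\nu(C\cap H)\ \geq\ |C\cap H|-(1-\theta)|C|.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:average} with $L=K$, together with $(1+\varepsilon)(1-\varepsilon)\leq1$, gives
\[
0<|D|\leq\nu(C)\leq|C+K|=(1+\varepsilon)^{n+d}|C|\leq|C|/\theta.
\]
Now write $H=\{\by:\bu^\top\by\geq b\}$, let $\bq$ minimize $\bu^\top\by$ over $\by\in K$, and put $A=(D+\bq)\cap H$; see Figure~\ref{fig:cut}. We have $(D+\bq)+(K-\bq)=C$, and $H+(K-\bq)\subseteq H$ by the choice of $\bq$. Hence
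\begin{equation}\label{eq:inclusion}
A+(K-\bq)\ \subseteq\ C\cap H.
\end{equation}
As $K-\bq$ is covering, Lemma~\ref{lem:average} yields
\[
\nu(C\cap H)\ \geq\ |A|\ \geq\ |C\cap H|-|C\setminus(D+\bq)|\ =\ |C\cap H|-(1-\theta)|C|.\qedhere
\]
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1]
\fill[blue!15] (4,0)--(6.8,0)--(3.116,2.947)--cycle;
\begin{scope}
\clip (0,0)--(8,0)--(3,4)--cycle;
\foreach \i in {1,...,7} \draw[gray!50] (\i,0)--(\i,4);
\end{scope}
\draw[thick] (0,0)--(8,0)--(3,4)--cycle;
\draw[blue,thick] (0,0)--(6.8,0)--(2.55,3.4)--cycle;
\draw[dashed,thick] (4.12,-0.4)--(2.65,4.5);
\draw[->] (2.71,4.3)--(3.41,4.51) node[right]{\small $H$};
\filldraw[red,fill opacity=0.3] (3.7,1)--(4.9,1)--(4.15,1.6)--cycle;
\filldraw[red,fill opacity=0.3] (5.3,1.2)--(6.5,1.2)--(5.75,1.8)--cycle;
\fill[red] (3.7,1) circle (1.5pt);
\fill[red] (5.3,1.2) circle (1.5pt);
\node[blue] at (2.5,0.6) {\scriptsize $D+\bq$};
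\node at (5.45,0.42) {\small $A$};
\node at (5.3,2.7) {\small $C$};
\end{tikzpicture}
\caption{The inclusion \eqref{eq:inclusion}. A copy of $K-\bq$ (red) attached at any point of $A$ stays inside both $C$ and $H$. The vertical segments are the slices of $S$.}
\label{fig:cut}
\end{figure}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $C\subset\R^{n+d}$ be a convex body and let $S=C\cap(\Z^n\times\R^d)$. Suppose that $\varepsilon C$ is covering for some $\varepsilon\in(0,1)$. Then $\Hd(S)>0$, and some $\bx\in S$ satisfies
\[
\Hd(S\cap H)\ \geq\ \left(\frac1e-2(n+d)\varepsilon\right)\Hd(S)
\]
for all halfspaces $H\ni\bx$. In particular, \eqref{eq:oertel} holds if $(n+d)\varepsilon\leq1/17$.
\end{theorem}

\begin{proof}
Since $K$ is covering, we can write $-\centroid(D)=\bp-\bx$ with $\bp\in K$ and $\bx\in\Lambda$. Then $\bx$ is the centroid of $D+\bp\subseteq C$, so $\bx\in S$. For any halfspace $H\ni\bx$, inequality \eqref{eq:grunbaum} applied to $D+\bp$ gives $|C\cap H|\geq\theta|C|/e$. By Lemma~\ref{lem:cut},
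\[
\frac{\nu(C\cap H)}{\nu(C)}\ \geq\ \theta\,\frac{\nu(C\cap H)}{|C|}\ \geq\ \frac{\theta^2}e-\theta(1-\theta)\ \geq\ \frac1e-\left(\frac2e+1\right)(n+d)\varepsilon.
\]
The last step uses Bernoulli's inequality, in the forms $\theta^2\geq1-2(n+d)\varepsilon$ and $1-\theta\leq(n+d)\varepsilon$. As $\frac2e+1<2$, the bound follows. The final assertion holds because $\frac1e-\frac2{17}>\frac14\geq\frac1{2^n}\bigl(\frac d{d+1}\bigr)^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CS}]
Let $\delta=dn^{3/4}/k^{1/2}$. If $\delta\geq1$, every point of $S$ satisfies \eqref{eq:CS}. Otherwise $\varepsilon=\sqrt n/(2k)$ is less than $1$. The projection of $\varepsilon C$ contains a ball of radius $\sqrt n/2$, hence a translate of $[0,1]^n$, so $\varepsilon C$ is covering. Since $n+d\leq2nd$,
\[
(n+d)\varepsilon\ \leq\ \frac{dn^{3/2}}k\ \leq\ \delta^2\ \leq\ \delta.
\]
Theorem~\ref{thm:main} now gives \eqref{eq:CS}, with $2$ in place of $32$. It also gives \eqref{eq:oertel} when $\delta^2\leq1/17$, that is, when $k\geq17d^2n^{3/2}$.
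\end{proof}

\begin{remark}\label{rem:cases}
Other hypotheses on the projection only change the value of $\varepsilon$.
\begin{itemize}
\item If $n=1$ and the projection is an interval of length $k>1$, take $\varepsilon=1/k$. The fraction is $\frac1e-\frac{2(d+1)}k$, and \eqref{eq:oertel} holds for $k\geq17(d+1)$. This recovers \cite[Theorem~3.4]{CS}.
\item If the projection contains a translate of $[-k,k]^n$ with $k>1/2$, take $\varepsilon=1/(2k)$. The fraction is $\frac1e-\frac{n+d}k$, which implies \cite[Theorem~2.4]{CB}.
\end{itemize}
A unimodular map of the first $n$ coordinates preserves $\Lambda$ and so sends covering sets to covering sets. The ball or cube may therefore be replaced by any unimodular image of it.
\end{remark}

\subsection{A threshold for the lattice width}

The lattice width of a convex body $P\subset\R^n$ is
\[
\omega(P)=\min_{u\in\Z^n\setminus\{0\}}\ \max_{z,w\in P}\ u^\top(z-w).
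\]
The flatness constant $\Flt(n)$ is the supremum of $\omega(P)$ over all convex bodies $P\subset\R^n$ that contain no integer point. It satisfies $\Flt(n)=O(n^{3/2})$ by~\cite{BLPS}, and even $\Flt(n)=O(n\log^3(2n))$ by~\cite{RR}.

\begin{corollary}\label{cor:width}
Let $C\subset\R^{n+d}$ be a convex body whose projection $P=\proj_{\R^n}(C)$ has $\omega(P)>2\Flt(n)$. Then some $\bx\in S=C\cap(\Z^n\times\R^d)$ satisfies
\[
\Hd(S\cap H)\ \geq\ \left(\frac1e-\frac{4(n+d)\Flt(n)}{\omega(P)}\right)\Hd(S)
\]
for all halfspaces $H\ni\bx$. In particular, \eqref{eq:oertel} holds if $\omega(P)\geq34(n+d)\Flt(n)$.
\end{corollary}

\begin{proof}
Let $\varepsilon=2\Flt(n)/\omega(P)<1$. For each $w\in\R^n$, the body $w-\varepsilon P$ has lattice width $2\Flt(n)>\Flt(n)$, so it contains an integer point. This means that $w\in\varepsilon P+\Z^n$. Thus $\varepsilon C$ is covering, and Theorem~\ref{thm:main} applies.
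\end{proof}

With the flatness bound of~\cite{BLPS}, this threshold is $O((n+d)n^{3/2})$, whereas \cite[Corollary~4.8]{CS} obtains $O(d^2n^5)$ from the same bound. With~\cite{RR} it becomes $O((n+d)\,n\log^3(2n))$.

\end{document}
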